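# A short proof of the Jenča–Sarkoci theorem on order-preserving partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jenča and Sarkoci proved that the nontrivial order-preserving partitions of an $n$-element poset form, up to homotopy, a wedge of $(n-3)$-spheres, one for each cyclic class of linear extensions. We give a short proof without induction. We define a contractible complex of chains of order ideals with one top-dimensional simplex for each cyclic class. Its codimension-one skeleton is homotopy equivalent to the poset of partitions.

## 1. Introduction

Let $P$ be a poset with $n\ge 3$ elements. For blocks $B,C$ of a partition $\pi$ of $P$, write $B\to C$ if $x\le y$ for some $x\in B$ and $y\in C$. The partition is *order-preserving* if the transitive closure $\le_\pi$ of $\to$ is a partial order on the blocks. These are the partitions that arise as kernels of order-preserving maps. Let $\hat{\mathcal O}(P)$ be the poset of order-preserving partitions with at least $2$ and at most $n-1$ blocks, where $\pi\le\pi'$ means that $\pi$ refines $\pi'$.

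We write linear extensions of $P$ as words. Two of them are *cyclically equivalent* if they have the form $uv$ and $vu$. Let $e(P)$ be the number of linear extensions and $e_C(P)$ the number of cyclic classes. The simplicial complex of chains of a poset $Q$ is denoted by $\Delta(Q)$.

**Theorem** (Jenča–Sarkoci [3]). *The complex $\Delta(\hat{\mathcal O}(P))$ is homotopy equivalent to a wedge of $e_C(P)$ spheres of dimension $n-3$. If $P$ is connected, the number of spheres is $e(P)$.*

### Previous proofs

Jenča and Sarkoci construct a discrete Morse matching by induction and obtain a recurrence for the number of spheres. They then show, by contracting and expanding linear extensions, that $e_C$ satisfies the same recurrence. Finally, they check the five posets with three elements.

Schweig and Woodroofe [6] prove that the lattice of order-preserving partitions is CL-shellable, as an application of their theory of comodernistic lattices. They recover the recurrence [6, Theorem 4.4] and, for connected $P$, put the decreasing chains in bijection with the linear extensions [6, Corollary 4.6].

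Li [4] gives a simpler, explicit EL-labeling. This is the shortest previous route I know to the fact that the complex is a wedge of spheres, but the spheres are not counted there. Shellability is an additional property, which is not part of the theorem and is not reproved here.

### What is new

The proof below gives the homotopy type and the number of spheres together, for connected and disconnected posets alike. It uses no induction, recurrence, matching or shelling. It also needs no information about meets, joins or covering relations of partitions. It consists of one definition, two short lemmas and one application of Quillen's fiber lemma. It also yields an explicit homology basis (Section 4).

The strategy of comparing a poset with the codimension-one skeleton of a contractible complex is known for hyperplane arrangements; see Björner and Wachs [1, Section 3]. The new ingredient is the complex of *good ideals* defined in Section 3. A single condition on ideals both makes all the fibers contractible and selects one linear extension from each cyclic class.

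## 2. Standard tools

We use three general facts. All posets and complexes are finite.

**(T1) Order homotopy** [5, 1.3]. If $f,g\colon Q\to R$ are order-preserving and $f(q)\le g(q)$ for all $q$, then the induced maps $\Delta(Q)\to\Delta(R)$ are homotopic.

**(T2) Quillen's fiber lemma** [5, Proposition 1.6, applied to the dual of $R$]. Let $f\colon Q\to R$ be order-reversing. If $\Delta(\{q: f(q)\ge r\})$ is contractible for every $r\in R$, then $f$ induces a homotopy equivalence $\Delta(Q)\to\Delta(R)$.

**(T3) Skeleta.** Let $K$ be a contractible simplicial complex of dimension $d+1\ge1$ with $m$ faces of that dimension. Then its $d$-skeleton $X$ is homotopy equivalent to a wedge of $m$ spheres of dimension $d$.

For completeness we recall the proof of (T3). The augmented chain complex of $K$ is exact. Hence $\tilde H_i(X)=0$ for $i\ne d$, and the boundary map is an isomorphism
$$
\mathbb Z^m=C_{d+1}(K)\xrightarrow{\ \partial\ }\tilde H_d(X). \tag{1}
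$$
This settles the cases $d=0$ and $d=1$, in which $X$ is a finite set or a connected graph. If $d\ge2$, then $X$ is simply connected, since it contains the $2$-skeleton of $K$. By the Hurewicz theorem, a basis of $\tilde H_d(X)$ is represented by a map from a wedge of $m$ spheres. By Whitehead's theorem, this map is a homotopy equivalence [2, Theorem 4.32 and Corollary 4.33].

## 3. The proof

An *ideal* of $P$ is a downward closed subset, and a *filter* is an upward closed subset. Fix any element $a\in P$.

**Definition.** An ideal $I\ne P$ is *good* if it contains $a$ or is not a filter.

In particular, the empty set is not good. Let $K$ be the simplicial complex of chains of good ideals under inclusion. For a partition $\pi$, let $K_\pi$ be the subcomplex of chains whose members are unions of blocks of $\pi$.

**Lemma 1.** *If $\pi$ is order-preserving and has at least two blocks, then $K_\pi$ is contractible. In particular, taking the partition into singletons, $K$ is contractible.*

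*Proof.* Let $A$ be the block containing $a$, and choose a minimal block $B$ with $B\le_\pi A$. By minimality $B$ is an ideal, and $B\ne P$. Following the arrows $B\to\cdots\to A$ shows that, for every union of blocks $U$:

1. if $U$ is a filter and $B\subseteq U$, then $a\in U$;
2. if $U$ is an ideal and $a\in U$, then $B\subseteq U$.

By 1, every proper ideal that is a union of blocks and contains $B$ is good. In particular, $B$ is a vertex of $K_\pi$.

Let $I$ be any vertex of $K_\pi$, and suppose that $I\cup B=P$. Then $I=P\setminus B$, which is a filter. Since $I$ is good, $a\in I$, so $B\subseteq I$ by 2, a contradiction. Thus $I\cup B\neq P$, and $I\cup B$ is again a vertex of $K_\pi$. By (T1), the inclusions
$$
I\ \subseteq\ I\cup B\ \supseteq\ B
$$
give a homotopy from the identity of $K_\pi$ to a constant map. ∎

Call a linear extension *good* if each of its nonempty proper prefixes, viewed as a set, is a good ideal.

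**Lemma 2.** *Each cyclic class contains exactly one good linear extension, namely the one in which $a$ occurs earliest. Hence $K$ has dimension $n-2$ and has exactly $e_C(P)$ faces of that dimension.*

*Proof.* Let $w=uv$ be a linear extension, with $u$ and $v$ nonempty, and let $U$ be the ideal formed by the letters of $u$. The rotation $vu$ is a linear extension if and only if no element of $U$ lies below an element outside $U$, that is, if and only if $U$ is a filter. The rotation moves $a$ to an earlier position if and only if $a\notin U$.

So $U$ fails to be good exactly when $vu$ is a linear extension in which $a$ occurs earlier than in $w$. Distinct rotations put $a$ in distinct positions, and the first assertion follows.

A chain of nonempty proper ideals has at most $n-1$ members. Those with $n-1$ members are exactly the chains of prefixes of linear extensions. This gives the second assertion. ∎

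**Proof of the Theorem.** Let $X$ be the $(n-3)$-skeleton of $K$. By the two lemmas and (T3), $X$ is homotopy equivalent to a wedge of $e_C(P)$ spheres of dimension $n-3$.

Let $F$ be the poset of nonempty faces of $X$, so that $\Delta(F)$ is the barycentric subdivision of $X$. An element of $F$ is a chain $\sigma=(I_1\subsetneq\dots\subsetneq I_k)$ of good ideals with $1\le k\le n-2$. Send it to its partition into layers,
$$
\lambda(\sigma)=\{\,I_1,\ I_2\setminus I_1,\ \dots,\ I_k\setminus I_{k-1},\ P\setminus I_k\,\}.
$$
Since the $I_j$ are ideals, every arrow between distinct layers points to the right in this list. So $\lambda(\sigma)$ is an order-preserving partition with $k+1$ blocks. Enlarging the chain refines the partition. We therefore have an order-reversing map $\lambda\colon F\to\hat{\mathcal O}(P)$.

Let $\pi\in\hat{\mathcal O}(P)$. Then $\lambda(\sigma)\ge\pi$ if and only if every $I_j$ is a union of blocks of $\pi$, that is, $\sigma\in K_\pi$. Moreover $K_\pi\subseteq X$, because a chain in $K_\pi$ has at most $|\pi|-1\le n-2$ members. Hence $\Delta(\{\sigma\in F:\lambda(\sigma)\ge\pi\})$ is the barycentric subdivision of $K_\pi$, which is contractible by Lemma 1. By (T2),
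$$
\Delta(\hat{\mathcal O}(P))\ \simeq\ X\ \simeq\ \bigvee_{e_C(P)}S^{n-3}.
$$

Finally, if $P$ is connected, then no nonempty proper ideal is a filter. Every linear extension is then good, so $e_C(P)=e(P)$ by Lemma 2. ∎

## 4. Examples and a by-product

**A disconnected example.** Let $P$ consist of a chain $a<b$ and an isolated element $c$. The only nonempty proper ideal that is not good is $\{c\}$. So $K$ is the path with consecutive vertices $\{a,b\}$, $\{a\}$, $\{a,c\}$. Its two edges represent the cyclic classes $\{abc,\,cab\}$ and $\{acb\}$. Its three vertices form a wedge of two $0$-spheres.

**A connected example.** If $P$ is the four-element Boolean lattice, then $K$ consists of two triangles sharing an edge, one for each linear extension. Its $1$-skeleton is homotopy equivalent to a wedge of two circles.

The proof also identifies the spheres. For a linear extension $w$, let $\Pi_w\subseteq\hat{\mathcal O}(P)$ consist of the partitions obtained by cutting $w$ into at least $2$ and at most $n-1$ consecutive segments. This is the proper part of a Boolean lattice of rank $n-1$, so $\Delta(\Pi_w)$ is an $(n-3)$-sphere.

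**Corollary.** *The fundamental cycles of the spheres $\Delta(\Pi_w)$, as $w$ ranges over the good linear extensions, form a basis of $\tilde H_{n-3}(\Delta(\hat{\mathcal O}(P));\mathbb Z)$.*

*Proof.* By (1), the boundaries of the top-dimensional simplices of $K$ form a basis of $\tilde H_{n-3}(X)$. The homotopy equivalence $\lambda$ maps the poset of nonempty proper faces of the simplex corresponding to $w$ anti-isomorphically onto $\Pi_w$. ∎

If $P$ is an antichain, the good linear extensions are the $(n-1)!$ words beginning with $a$. In that case the corollary recovers Wachs's splitting basis for the homology of the partition lattice [7]; see also [1].
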